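\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cox}[1]{\mathsf{C}_W(#1)}
\newcommand{\std}[1]{\langle #1\rangle}
\newcommand{\ext}[1]{\mathcal{E}_{#1}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\mcJ}{\mathcal{J}}
\DeclareRobustCommand{\euler}{\genfrac{\langle}{\rangle}{0pt}{}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\dist}{dist}

\title[Coxeter codes, one generator at a time]{Coxeter codes: Basis and duality,\\ one generator at a time}
\author{Claude}
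\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coble and Barg extended the Reed--Muller family to all finite Coxeter groups and determined a basis, the dimension, and the dual of each code. We give a simpler proof of their theorem. Every generator of the group defines a direct sum of length-two repetition codes, and every Coxeter code is a sum of intersections of these self-dual spaces. A single basis is compatible with all of them, so the theorem reduces to De Morgan's laws. We also shorten the proof of the minimum distance formula of Barg, Gashi, and Xu.
\end{abstract}

\maketitle

\section{Coxeter Codes and Their Duals}

The Reed--Muller (RM) code $RM(r,m)$ consists of the Boolean polynomials of degree at most $r$ in $x_1,\dots,x_m$, and its dual is $RM(m-r-1,m)$ \cite[Ch.~13]{MS77}. Both the code and its dual can be described through the $m$ spaces
\[
V_i=\{\text{polynomials that do not involve }x_i\}.
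\]
Each $V_i$ is self-dual and is spanned by monomials. A monomial has degree at most $r$ exactly when it lies in at least $m-r$ of these spaces. We show that the same picture holds for the Coxeter codes of Coble and Barg \cite{CB}, and that it gives their main theorem in a few lines.

Throughout, $(W,S)$ is a finite Coxeter system of rank $m=|S|$. Thus $W$ is a finite group presented by generators $S$ and relations $(st)^{M(s,t)}=1$, where $M(s,s)=1$ and $M(s,t)=M(t,s)\ge2$ for $s\ne t$. For $J\subseteq S$, a left coset $w\std J$ is called a \emph{standard coset of rank $|J|$}. Let $\FF=\FF_2$, and let $\FF W$ be the space of functions $W\to\FF$ with the dot product $f\cdot g=\sum_w f(w)g(w)$. The indicator of $X\subseteq W$ is $\ind X$.

\begin{definition}[\cite{CB}]
The \emph{Coxeter code} of order $r\in\{-1,\dots,m\}$ is
\[
\Cox r:=\Span\{\ind{w\std J}\mid w\in W,\ J\subseteq S,\ |J|=m-r\}.
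\]
\end{definition}

The \emph{length} $\ell(w)$ is the least number of letters in a word over $S$ with product $w$, and a word attaining it is \emph{reduced}. The \emph{descents} and \emph{ascents} of $w$ are the elements of
\[
D(w):=\{s\in S\mid \ell(ws)<\ell(w)\}\qquad\text{and}\qquad \Asc(w):=S\setminus D(w).
\]
Put $d(w):=|D(w)|$, and let the Eulerian number $\euler Wi$ count the $w\in W$ with $d(w)=i$. The role of monomials is played by the \emph{extensions} $\ext w:=\ind{w\std{\Asc(w)}}$. The main theorem of \cite{CB} is the following.

\begin{theorem}[{\cite[Thms.~3.6, 4.1, 1.7]{CB}}]\label{thm:main}
For every $r\in\{-1,\dots,m\}$:
\begin{enumerate}
\item $\{\ext w\mid d(w)\le r\}$ is a basis of $\Cox r$, and so $\dim\Cox r=\sum_{i=0}^r\euler Wi$;
\item $\Cox r^\perp=\Cox{m-r-1}$.
\end{enumerate}
\end{theorem}

The proof in \cite{CB} first shows that the extensions are independent. It then uses the identity $\std I\cap\std J=\std{I\cap J}$ to show that large standard cosets overlap evenly, and the Dehn--Sommerville equations $\euler Wi=\euler W{m-i}$ to match dimensions. This gives duality for spans of extensions, from which the basis is deduced. We keep only the first step. The only duality we check is that of the code $\{00,11\}$, and the Dehn--Sommerville equations come out as a consequence.

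The other structural properties follow quickly. Write $\odot$ for the coordinate-wise product and $\ast$ for convolution, and set $\Cox r=\FF W$ for $r>m$ and $\Cox r=0$ for $r<-1$.

\begin{theorem}[{\cite[Thms.~1.6, 1.8, 1.9]{CB}}]\label{thm:properties}
For orders $q,r\in\{-1,\dots,m\}$:
\begin{enumerate}
\item $\Cox q\subsetneq\Cox r$ if $q<r$;
\item $\Cox q\odot\Cox r\subseteq\Cox{q+r}$;
\item $f\ast\Cox r\subseteq\Cox r$ for all $f\in\FF W$.
\end{enumerate}
\end{theorem}

Lastly, Coble and Barg bounded the distance below by $2^{m-r}$ \cite[Thm.~4.3]{CB} and conjectured its exact value. Their conjecture was proved by Barg, Gashi, and Xu.

\begin{theorem}[{\cite[Thm.~1.1]{BGX}}]\label{thm:distance}
For $0\le r\le m$,
\[
\dist(\Cox r)=\min_{J\subseteq S,\ |J|=m-r}|\std J|\ \ge\ 2^{m-r}.
\]
\end{theorem}

We prove Theorems~\ref{thm:main} and~\ref{thm:properties} in Section~\ref{sec:structure}. Section~\ref{sec:distance}, on which they do not depend, gives a shortened form of the argument of \cite{BGX} for Theorem~\ref{thm:distance}.

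\section{Coxeter Group Preliminaries}

The defining relations have even length, so $\ell(ws)=\ell(w)\pm1$ for all $w\in W$ and $s\in S$. Beyond this, Theorems~\ref{thm:main} and~\ref{thm:properties} use only the \emph{deletion property} \cite[Prop.~1.4.7]{BB05}: from a word that is not reduced, some two letters can be deleted without changing the product.

The next lemma is textbook material \cite[Sec.~2.4]{BB05}, and we include the usual proof. For $x\in\std J$, let $\ell_J(x)$ be the least number of letters in a word over $J$ with product $x$.

\begin{lemma}\label{lem:shortest}\leavevmode
\begin{enumerate}
\item If $u$ has least length in $u\std J$, then $\ell(ux)=\ell(u)+\ell_J(x)$ for all $x\in\std J$.
\item Every $w\in W$ is strictly shorter than all other elements of $w\std{\Asc(w)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Concatenate a reduced word for $u$ and a shortest word over $J$ for $x$. If the result is not reduced, delete two letters without changing the product. If both come from the second word, we get a shorter word over $J$ for $x$. Otherwise, what remains of the first word represents an element of $u\std J$ shorter than $u$. Both cases are impossible.

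(2) Let $J=\Asc(w)$, let $u$ be any element of least length in $w\std J$, and write $w=ux$. If $x\ne1$, then by (1) the last letter of a shortest word over $J$ for $x$ is a descent of $w$. This contradicts the choice of $J$, so $u=w$.
\end{proof}

\section{Code Structure}\label{sec:structure}

\begin{definition}
For $s\in S$ and $J\subseteq S$, let
\[
V_s:=\{f\in\FF W\mid f(ws)=f(w)\text{ for all }w\in W\},\qquad V_J:=\bigcap_{s\in J}V_s.
\]
An empty intersection of subspaces is $\FF W$, and an empty sum is $0$.
\end{definition}

The space $V_J$ consists of the functions that are constant on each left coset of $\std J$, so it is spanned by the indicators of these cosets. Therefore
\begin{equation}\label{eq:code}
\Cox r=\sum_{|J|=m-r}\ \bigcap_{s\in J}V_s.
\end{equation}

\begin{lemma}\label{lem:one}
The extensions $\ext w$, $w\in W$, form a basis of $\FF W$, and for each $s\in S$,
\[
V_s^\perp=V_s=\Span\{\ext w\mid s\in\Asc(w)\}.
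\]
\end{lemma}

\begin{proof}
List $W$ in order of length. By Lemma~\ref{lem:shortest}(2), the square matrix $(\ext w(v))_{w,v}$ is triangular with ones on the diagonal, so the extensions form a basis.

The pairs $\{w,ws\}$ partition $W$, and $V_s$ is the direct sum of the codes $\{00,11\}$ on these pairs. Hence $V_s$ is self-dual of dimension $|W|/2$. Exactly one element of each pair has $s$ as an ascent, and its extension lies in $V_s$. These $|W|/2$ independent vectors must span $V_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Subspaces spanned by subsets of a fixed basis are added by taking the union of the subsets, and intersected by taking their intersection. Also, passing to duals interchanges sums and intersections. So \eqref{eq:code} and Lemma~\ref{lem:one} give
\begin{align*}
\Cox r&=\sum_{|J|=m-r}\ \bigcap_{s\in J}V_s
=\Span\{\ext w\mid \Asc(w)\text{ contains some $(m-r)$-subset of }S\},\\
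\Cox r^\perp&=\bigcap_{|J|=m-r}\ \sum_{s\in J}V_s
=\Span\{\ext w\mid \Asc(w)\text{ meets every $(m-r)$-subset of }S\}.
\end{align*}
The first condition says that $d(w)\le r$, which proves (1). The second says that $D(w)$ contains no $(m-r)$-subset, that is, $d(w)\le m-r-1$. By (1), this proves (2).
\end{proof}

\begin{example}
For $W=\ZZ_2^m$, the extension of $z$ is the monomial $\prod_{i:z_i=1}x_i$, and the spaces $V_s$ are those of the opening paragraph. For the symmetric group on three letters, with $S=\{s,t\}$,
\[
V_s=\Span\{\ext 1,\ext t,\ext{st}\},\qquad V_t=\Span\{\ext 1,\ext s,\ext{ts}\}.
\]
Thus $\Cox1=V_s+V_t$ has dimension $5$, and its dual is $V_s\cap V_t=\Span\{\ext1\}=\Cox0$. \hfill$\lhd$
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:properties}]
(1) By Theorem~\ref{thm:main}, it suffices to find an element with exactly $r$ descents for each $r\in\{0,\dots,m\}$. Take $|J|=r$ and let $w$ have greatest length in $\std J$, so that $J\subseteq D(w)$. Lemma~\ref{lem:shortest}(1) with $u=1$ shows that $\ell=\ell_J$ on $\std J$, and in particular
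\begin{equation}\label{eq:generators}
S\cap\std J=J.
\end{equation}
Hence any $s\in S\setminus J$ has least length in $s\std J$, and the same lemma gives $\ell(ws)=\ell(sw^{-1})=1+\ell(w)$. So $D(w)=J$.

(2) The claim is trivial unless $q,r\ge0$ and $q+r\le m$. Let $|I|=m-q$ and $|J|=m-r$, and choose $L\subseteq I\cap J$ of size $m-q-r$. A product of two functions in $V_L$ lies in $V_L$, so $V_I\odot V_J\subseteq V_L\subseteq\Cox{q+r}$. Now use bilinearity.

(3) Since $(f\ast c)(w)=\sum_gf(g)c(g^{-1}w)$, the map $c\mapsto f\ast c$ sends each $V_s$ into itself. Apply \eqref{eq:code}.
\end{proof}

\begin{remark}
The extensions and their triangularity are taken from \cite[Lemmas~3.3, 3.4]{CB}. Bases indexed by descents have a long history, going back to Solomon \cite{Sol} and to Garsia and Stanton \cite{GS}. Hivert and Thi\'ery \cite{HT} use a signed version of the extensions as a basis compatible with the spaces of vectors antisymmetric under the generators, so that part of Lemma~\ref{lem:one} is known in substance. Our contribution is to combine it with $V_s^\perp=V_s$ and read off the code and its dual together.

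The dimension formula and the duality also follow from earlier work of Chen, L\"u, and Yu \cite[Secs.~2, 4]{CLY}. They study codes spanned by the faces of an $m$-colorable simple $m$-polytope, and the $W$-permutohedron is such a polytope. Their proof uses equivariant cohomology and Poincar\'e duality. \hfill$\lhd$
\end{remark}

\section{Code Parameters}\label{sec:distance}

\subsection{Dimension}
The dimension is given by Theorem~\ref{thm:main}(1). Since the dimensions of a code and its dual add up to $|W|$, part (2) yields $\sum_{i\le r}\euler Wi=\sum_{i\ge m-r}\euler Wi$ for all $r$. Subtracting consecutive cases gives the Dehn--Sommerville equations.

\subsection{Distance}
We use the parabolic map of Billey, Fan, and Losonczy \cite{BFL}. The idea of applying it to a codeword and propagating a parity along the Cayley graph of $\std J$ is due to Barg, Gashi, and Xu \cite[Sec.~4]{BGX}. They reach this step through auxiliary shadow codes, a short exact sequence, and induction on $r$. We replace these by one extremal choice.

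To construct the map we need the \emph{word property} \cite[Thm.~3.3.1]{BB05}: any two reduced words for the same element are connected by braid moves. Such a move replaces a segment $sts\cdots$ by $tst\cdots$, where $s\ne t$ and both segments have length equal to the order of $st$.

\begin{lemma}\label{lem:fold}
Let $S=J\sqcup K$. There is a map $\beta\colon W\to\std J$ with $\beta^{-1}(1)=\std K$ such that, for all $w\in W$,
\[
\beta(ws)=\beta(w)\quad(s\in K),\qquad \beta(ws)\in\{\beta(w),\beta(w)s\}\quad(s\in J).
\]
\end{lemma}

\begin{proof}
For $x\in\std J$ and $s\in S$, put $x\star s=xs$ if $s\in J\cap\Asc(x)$, and $x\star s=x$ otherwise. Words act on $\std J$ letter by letter, from left to right.

We claim that a braid move does not change this action. Let $st$ have order $M\ge2$. If one of the two letters is in $K$, it acts trivially. The other letter acts idempotently, so both segments act as that letter does. If $s,t\in J$, then $x\std{s,t}$ is a $2M$-cycle in the Cayley graph, with edges labeled alternately by $s$ and $t$. By Lemma~\ref{lem:shortest}(1), length increases along both arcs from its shortest vertex $u$ to the opposite vertex $v$. An alternating word of length $M$ takes $u$ to $v$. From any other vertex, it wastes at most its first letter, then climbs to $v$ in at most $M-1$ steps and stays there. So both segments send $x$ to $v$, proving the claim.

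Define $\beta(w)$ by applying any reduced word for $w$ to $1$. If $s\in\Asc(w)$, then $\beta(ws)=\beta(w)\star s$. This gives the displayed properties, since they are symmetric in $w$ and $ws$. In particular $\beta=1$ on $\std K$. If $w\notin\std K$, a reduced word for $w$ contains a letter of $J$. The first such letter moves $1$, and $\star$ never decreases length, so $\beta(w)\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Let $c\in\Cox r$ be nonzero, and call $X\subseteq W$ \emph{odd} if $c\cdot\ind X=1$. Some singleton is odd, so we may choose an odd standard coset $\sigma\std K$ with $|K|$ as large as possible. Then $|K|\le r$, since otherwise $V_K\subseteq\Cox{m-r-1}=\Cox r^\perp$.

Put $J=S\setminus K$, and partition $W$ into the sets $P_x:=\sigma\beta^{-1}(x)$, $x\in\std J$. For $s\in J$, Lemma~\ref{lem:fold} shows that $P_x\cup P_{xs}$ is closed under right multiplication by $K\cup\{s\}$. It is therefore a disjoint union of cosets of $\std{K\cup\{s\}}$, none of which is odd. So $P_x$ is odd if and only if $P_{xs}$ is. Since $P_1=\sigma\std K$ is odd, every $P_x$ is odd and meets the support of $c$.

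Thus $c$ has weight at least $|\std J|$, where $|J|\ge m-r$. This proves that the distance is at least the stated minimum, and the indicator of a smallest standard subgroup of rank $m-r$ attains it. Finally, by \eqref{eq:generators}, each new generator at least doubles the order of a standard subgroup, so the minimum is at least $2^{m-r}$.
\end{proof}

\section{Concluding Remarks}

\subsection{Other sets of generators}
The proofs make no essential use of the condition $|J|=m-r$. For any nonempty family $\mcJ$ of subsets of $S$, put $\mathsf C_\mcJ:=\sum_{J\in\mcJ}V_J$, and let $\mcJ^*$ consist of the subsets of $S$ that meet every member of $\mcJ$. The two displayed lines in the proof of Theorem~\ref{thm:main} show that $\mathsf C_\mcJ$ has the basis
\[
\{\ext w\mid \Asc(w)\text{ contains a member of }\mcJ\},
\]
and that $\mathsf C_\mcJ^\perp=\mathsf C_{\mcJ^*}$. An odd coset $\sigma\std K$ of a codeword then has $K\notin\mcJ^*$, so $S\setminus K$ contains a member of $\mcJ$. The proof of Theorem~\ref{thm:distance} now gives $\dist(\mathsf C_\mcJ)=\min_{J\in\mcJ}|\std J|$. This covers the codes built from sets of generators that are proposed at the end of \cite{CB}.

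\subsection{Other fields}
Our proof of the basis does not pass through duality, and it works unchanged over any field. In general $V_s^\perp=\varepsilon\odot V_s$, where $\varepsilon(w)=(-1)^{\ell(w)}$, so the same computation gives $\Cox r^\perp=\varepsilon\odot\Cox{m-r-1}$.

\begin{thebibliography}{9}

\bibitem{BGX} A. Barg, Q. R. Gashi, and T. Xu, \emph{Minimum distance and decoding of Coxeter codes}, arXiv:2607.10774, 2026.

\bibitem{BFL} S. C. Billey, C. K. Fan, and J. Losonczy, \emph{The parabolic map}, J. Algebra \textbf{214} (1999), 1--7.

\bibitem{BB05} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{CLY} B. Chen, Z. L\"u, and L. Yu, \emph{Self-dual binary codes from small covers and simple polytopes}, Algebr. Geom. Topol. \textbf{18} (2018), 2729--2767.

\bibitem{CB} N. J. Coble and A. Barg, \emph{Coxeter codes: Extending the Reed--Muller family}, arXiv:2502.14746, 2025.

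\bibitem{GS} A. M. Garsia and D. Stanton, \emph{Group actions on Stanley--Reisner rings and invariants of permutation groups}, Adv. Math. \textbf{51} (1984), 107--201.

\bibitem{HT} F. Hivert and N. M. Thi\'ery, \emph{The Hecke group algebra of a Coxeter group and its representation theory}, J. Algebra \textbf{321} (2009), 2230--2258.

\bibitem{MS77} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland, 1977.

\bibitem{Sol} L. Solomon, \emph{A decomposition of the group algebra of a finite Coxeter group}, J. Algebra \textbf{9} (1968), 220--239.

\end{thebibliography}

\end{document}
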